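# The abstract interpolation problem in Nevanlinna classes without a functional model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derkach proved that the solutions of the abstract interpolation problem for Nevanlinna pairs are exactly the compressed resolvents of the selfadjoint extensions of a symmetric relation built from the data. We give a short proof of this theorem in full generality. Prescribing a value of a resolvent means prescribing an element of a graph. We adjoin these elements to the given relation. The interpolation conditions say exactly that the enlarged relation is still symmetric, and any selfadjoint extension of it realizes the given solution.

## 1. The theorem

Inner products are linear in the first variable. A *relation* in a Hilbert space $\mathcal E$ is a linear subspace of $\mathcal E\times\mathcal E$, not necessarily closed. Put
$$
[(x,x'),(y,y')]=\langle x',y\rangle-\langle x,y'\rangle .
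$$
A relation is *symmetric* if this form vanishes on it. It is *selfadjoint* if it equals its own annihilator for this form. We use two textbook facts.

* If $A$ is selfadjoint, then $(A-\lambda)^{-1}$ is a bounded operator on $\mathcal E$, holomorphic in $\lambda\in\mathbb C\setminus\mathbb R$, with adjoint $(A-\bar\lambda)^{-1}$. By definition, $(A-\lambda)^{-1}y=x$ means $(x,y+\lambda x)\in A$. See [BHS2, Ch. 1].
* A nonnegative kernel $N(\lambda,\omega)$ with values in the bounded operators $\mathcal B(\mathcal L)$ on a Hilbert space $\mathcal L$ has a reproducing kernel Hilbert space $\mathcal H(N)$. The functions $N(\cdot,\lambda)u$ span a dense subspace, and $\langle f,N(\cdot,\lambda)u\rangle=\langle f(\lambda),u\rangle$.

**The data.** Let $\mathcal X$ be a complex vector space with a nonnegative sesquilinear form $K$, and let $\mathcal L$ be a Hilbert space. Let $B_1,B_2:\mathcal X\to\mathcal X$ and $C_1,C_2:\mathcal X\to\mathcal L$ be linear maps such that
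$$
K(B_2h,B_1g)-K(B_1h,B_2g)=\langle C_1h,C_2g\rangle-\langle C_2h,C_1g\rangle\qquad(h,g\in\mathcal X).\tag{A1}
$$
Let $\mathcal H$ be the Hilbert space completion of $\mathcal X/\ker K$, and let $\hat h$ be the class of $h$. The pairs
$$
a_h=\big(\widehat{B_1h}\oplus C_1h,\ \widehat{B_2h}\oplus C_2h\big),\qquad h\in\mathcal X,
$$
form a relation $\widehat A$ in $\mathcal H\oplus\mathcal L$. Condition (A1) says that $[a_h,a_g]=0$, so $\widehat A$ is symmetric.

**The problem.** Let $\psi:\mathbb C\setminus\mathbb R\to\mathcal B(\mathcal L)$ be holomorphic with $\psi(\bar\lambda)=\psi(\lambda)^*$. Put
$$
\varphi(\lambda)=I+\lambda\psi(\lambda),\qquad
N(\lambda,\omega)=\frac{\psi(\lambda)\varphi(\omega)^*-\varphi(\lambda)\psi(\omega)^*}{\lambda-\bar\omega}.\tag{1}
$$
At $\lambda=\bar\omega$ the numerator vanishes, and $N$ is defined by continuity. If $N$ is nonnegative, $\{\varphi,\psi\}$ is a *normalized Nevanlinna pair*. It is well known that nonnegativity on the upper half-plane $\mathbb C_+$ suffices; Section 5.1 reproves this.

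Such a pair, together with a linear map $F$ from $\mathcal X$ to $\mathcal L$-valued functions on $\mathbb C\setminus\mathbb R$, is a *solution* if for all $h$ and $\lambda$
$$
(FB_2h)(\lambda)-\lambda(FB_1h)(\lambda)=\varphi(\lambda)C_1h-\psi(\lambda)C_2h,\tag{C1}
$$
$$
Fh\in\mathcal H(N),\qquad \|Fh\|^2\le K(h,h).\tag{C2}
$$
We also call the pair itself a solution if such an $F$ exists.

**Theorem A** (Derkach [D, Theorem 3.3]). *Assume* (A1). *Then solutions exist, and $(\varphi,\psi,F)$ is a solution if and only if*
$$
\psi(\lambda)=P_{\mathcal L}(\widetilde A-\lambda)^{-1}|_{\mathcal L},\qquad
\varphi(\lambda)=I+\lambda\psi(\lambda),\qquad
(Fh)(\lambda)=P_{\mathcal L}(\widetilde A-\lambda)^{-1}\hat h\tag{2}
$$
*for some selfadjoint relation $\widetilde A\supseteq\widehat A$ in a Hilbert space $\widetilde{\mathcal H}\oplus\mathcal L$ with $\widetilde{\mathcal H}\supseteq\mathcal H$.*

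There is no assumption of boundedness, nondegeneracy, separability or finite dimension.

The introduction of [D] states the theorem for $d\times d$ Nevanlinna functions $m$. These are the holomorphic matrix functions on $\mathbb C\setminus\mathbb R$ with $m(\bar\lambda)=m(\lambda)^*$ whose kernel
$$N^m(\lambda,\omega)=\frac{m(\lambda)-m(\omega)^*}{\lambda-\bar\omega}$$
is nonnegative. The problem for $m$ is (C1), (C2) with $(I,m,N^m)$ in place of $(\varphi,\psi,N)$.

**Theorem B** (Derkach [D, Theorem 1]). *Assume* (A1) *and $\operatorname{ran}C_2=\mathcal L=\mathbb C^d$. Then the problem for $m$ is solvable. Its solutions are exactly the functions $m=\psi\varphi^{-1}$, with $\varphi,\psi$ as in* (2). *The corresponding maps into $\mathcal H(N^m)$ are $h\mapsto\varphi^{-1}Fh$, with $F$ as in* (2).

## 2. Earlier work and what is new

Katsnelson, Kheifets and Yuditskii [KKY] posed and solved the problem for the Schur class; see also [Kh]. Theorems A and B are due to Derkach, and Neiman [N] treated generalized Nevanlinna classes in the nondegenerate case. The simplest earlier proof of Theorem A that I know is Derkach's. It has three stages.

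1. It constructs a functional model of $\{\varphi,\psi\}$ in $\mathcal H(N)\oplus\mathcal L$. Selfadjointness of the model is proved by a range-density argument and the computation of an adjoint [D, Theorem 2.5]. Related realizations are in [DHMS, BHS1].
2. It develops a generalized Fourier transform from an arbitrary selfadjoint relation to its model [D, Propositions 2.2 and 2.8, Theorem 2.12].
3. It constructs a second relation in the defect space of $F$ and uses the model to prove it symmetric. It then extends this relation, takes the direct sum with the model, and identifies $\widehat A$ and $F$ inside that sum.

As noted in [D, Remark 3.4], one can also transfer the result from the Schur class. That route needs the Schur-class theorem, together with a translation of the function spaces, the interpolation conditions and the realization formulas.

**What is new here is the proof.** We enlarge $\widehat A$ *before* extending it, so that only symmetry ever has to be checked. The model theorem, the defect relation and the final identification are then not needed, and no realization theorem is cited in their place. The two directions of Theorem A become the same two identities, (4) and (5) below, read forwards and backwards.

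The ingredients have precedents.

* The elements (3), and computations of the type (4) and (5), occur in Derkach's construction of the model and of the Fourier transform. Our "if" direction is a shortened form of his.
* The Gram form in Lemma 2 is the kernel form of Potapov's fundamental matrix inequality; see [KKY, BB3].
* Extending an operator defined on kernel vectors goes back to Sz.-Nagy and Korányi [SK]. In the disc this is the "lurking isometry" argument. Ball and Bolotnikov [BB1, BB2] use arguments of this kind to describe all solutions of Schur-class interpolation problems. Our proof is a counterpart for symmetric relations, where the resolvent is read directly from the graph.

Sections 3 and 4 contain the whole proof. Section 5 gives two by-products.

## 3. Proof of Theorem A

We need two standard lemmas, which we prove for completeness. The first is Naimark's extension lemma, which [D] also uses.

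**Lemma 1.** *Every symmetric relation $S$ in $\mathcal E$ has a selfadjoint extension in some Hilbert space $\mathcal E\oplus\mathcal E'$.*

*Proof.* For $(x,x')\in S$ we have $\|x'+ix\|=\|x'-ix\|$, so $x'+ix\mapsto x'-ix$ is a well-defined isometry. Take $\mathcal E'$ of infinite dimension at least $\dim\mathcal E$. The orthogonal complements in $\mathcal E\oplus\mathcal E'$ of the domain and range of the isometry then have equal dimension. So the isometry extends to a unitary $U$. Its inverse Cayley transform $\{(x,x'):U(x'+ix)=x'-ix\}$ is selfadjoint and contains $S$. ∎

**Lemma 2.** *Let $N$ be a $\mathcal B(\mathcal L)$-valued kernel on any set, and let $F$ be a linear map from $\mathcal X$ to $\mathcal L$-valued functions on that set. The following are equivalent.*

(a) *$N$ is nonnegative and* (C2) *holds.*

(b) *There are a Hilbert space $\mathcal G\supseteq\mathcal H$ and bounded operators $\gamma_\lambda:\mathcal L\to\mathcal G$ such that*
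$$\gamma_\lambda^*\gamma_\omega=N(\lambda,\omega),\qquad \gamma_\lambda^*\hat h=(Fh)(\lambda).$$

*Proof.* Assume (a). Give $\mathcal X\times\mathcal H(N)$ the Hermitian form with
$$
\|(h,f)\|^2=K(h,h)+2\operatorname{Re}\langle Fh,f\rangle+\|f\|^2\ \ge\ \|Fh+f\|^2\ \ge\ 0 .
$$
Let $\mathcal G$ be its completion modulo null vectors. Identify $\hat h$ with $(h,0)$, and put $\gamma_\lambda u=(0,N(\cdot,\lambda)u)$. The reproducing property gives (b).

Assume (b). Then $N$ is nonnegative, and $N(\cdot,\lambda)u\mapsto\gamma_\lambda u$ extends to an isometry $W:\mathcal H(N)\to\mathcal G$. Since $\langle (W^*\hat h)(\lambda),u\rangle=\langle\hat h,\gamma_\lambda u\rangle$, we have $Fh=W^*\hat h$. This gives (C2). ∎

**Proof of Theorem A.** On either side of the asserted equivalence, $\psi$ is holomorphic and $\psi(\bar\lambda)=\psi(\lambda)^*$. So $N$ is defined by (1).

For any Hilbert space $\mathcal G\supseteq\mathcal H$ and any bounded operators $\gamma_\lambda:\mathcal L\to\mathcal G$, put
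$$
r_\lambda u=\big(\gamma_\lambda u\oplus\psi(\lambda)^*u,\ \ \bar\lambda\gamma_\lambda u\oplus\varphi(\lambda)^*u\big),\qquad u\in\mathcal L.\tag{3}
$$
Expanding the form $[\cdot,\cdot]$ gives
$$
[a_h,r_\lambda u]=\big\langle\gamma_\lambda^*\widehat{B_2h}-\lambda\gamma_\lambda^*\widehat{B_1h}-\varphi(\lambda)C_1h+\psi(\lambda)C_2h,\ u\big\rangle,\tag{4}
$$
$$
[r_\omega v,r_\lambda u]=(\lambda-\bar\omega)\big\langle\big(N(\lambda,\omega)-\gamma_\lambda^*\gamma_\omega\big)v,\ u\big\rangle.\tag{5}
$$

The second entry of $r_\lambda u$ minus $\bar\lambda$ times the first is $0\oplus u$. So a selfadjoint relation $\widetilde A$ in $\mathcal G\oplus\mathcal L$ contains $r_\lambda u$ exactly when $(\widetilde A-\bar\lambda)^{-1}(0\oplus u)=\gamma_\lambda u\oplus\psi(\lambda)^*u$. Taking adjoints,
$$
r_\lambda u\in\widetilde A\ \text{ for all }u\in\mathcal L
\quad\Longleftrightarrow\quad
P_{\mathcal L}(\widetilde A-\lambda)^{-1}=\begin{bmatrix}\gamma_\lambda^*&\psi(\lambda)\end{bmatrix}.\tag{6}
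$$

*Only if.* Given a solution, take $\mathcal G$ and $\gamma_\lambda$ from Lemma 2. Then (5) vanishes, (4) vanishes by (C1), and $[a_h,a_g]=0$ by (A1). Hence the elements $a_h$ and $r_\lambda u$ together span a symmetric relation. After enlarging $\mathcal G$, Lemma 1 gives a selfadjoint relation $\widetilde A$ in $\mathcal G\oplus\mathcal L$ containing all of them. It extends $\widehat A$, and (6) gives (2).

*If.* Given $\widetilde A$ and (2), take $\mathcal G=\widetilde{\mathcal H}$ and define $\gamma_\lambda$ by the right side of (6). Then $(Fh)(\lambda)=\gamma_\lambda^*\hat h$. All the elements $a_h$ and $r_\lambda u$ lie in $\widetilde A$, so (4) and (5) vanish. The vanishing of (4) is (C1). The vanishing of (5) gives $N(\lambda,\omega)=\gamma_\lambda^*\gamma_\omega$ for $\lambda\ne\bar\omega$, and by continuity for $\lambda=\bar\omega$ too. By Lemma 2, $N$ is nonnegative and (C2) holds.

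*Existence.* By Lemma 1, $\widehat A$ has a selfadjoint extension. ∎

## 4. Proof of Theorem B

This is a change of normalization.

If $m$ is a Nevanlinna function, then $I-\lambda m(\lambda)$ is invertible. Indeed, $u=\lambda m(\lambda)u$ gives
$$0\le\langle N^m(\lambda,\lambda)u,u\rangle=-\|u\|^2/|\lambda|^2,$$
so $u=0$. Consider the mutually inverse substitutions
$$
\varphi=(I-\lambda m)^{-1},\quad\psi=\varphi m
\qquad\text{and}\qquad
m=\varphi^{-1}\psi=\psi\varphi^{-1}.
$$
Under them, $N(\lambda,\omega)=\varphi(\lambda)N^m(\lambda,\omega)\varphi(\omega)^*$. They therefore match Nevanlinna functions with the normalized Nevanlinna pairs whose $\varphi$ is everywhere invertible. Multiplication by $\varphi$ is a unitary map from $\mathcal H(N^m)$ onto $\mathcal H(N)$, and it turns (C1), (C2) for $m$ into (C1), (C2) for $\{\varphi,\psi\}$.

By Theorem A, it remains to show that $\varphi(\lambda)$ is invertible for every solution. Suppose $\varphi(\lambda)^*u=0$. Then (1) gives
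$$\|N(\cdot,\lambda)u\|^2=\langle N(\lambda,\lambda)u,u\rangle=0,$$
so $\langle f(\lambda),u\rangle=0$ for all $f\in\mathcal H(N)$. Pairing (C1) with $u$ now gives $\langle C_2h,\psi(\lambda)^*u\rangle=0$ for all $h$. Since $C_2$ is onto, $\psi(\lambda)^*u=0$. Hence $u=\varphi(\lambda)^*u-\bar\lambda\psi(\lambda)^*u=0$. ∎

## 5. Two by-products

### 5.1. The problem is local

**Corollary C.** *Assume* (A1). *Let $\Omega\subseteq\mathbb C_+$ be any nonempty set and $\psi:\Omega\to\mathcal B(\mathcal L)$ any function. Define $\varphi$ and $N$ on $\Omega$ by* (1), *and let $F$ be a linear map from $\mathcal X$ to $\mathcal L$-valued functions on $\Omega$. Then $(\varphi,\psi,F)$ is the restriction of a solution if and only if $N$ is nonnegative and* (C1), (C2) *hold on $\Omega$.*

*Proof.* Suppose these conditions hold. Run the "only if" argument of Section 3 with $\lambda,\omega\in\Omega$. That argument used holomorphy and symmetry of $\psi$ only to handle the case $\lambda=\bar\omega$, which does not occur here. We obtain $\widetilde A$ satisfying (2) on $\Omega$, and $\widetilde A$ defines a solution by Theorem A.

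Conversely, (C1) and condition (b) of Lemma 2 both pass to subsets. ∎

Take $\mathcal X=\{0\}$ and $\Omega=\mathbb C_+$. If $\psi(\bar\lambda)=\psi(\lambda)^*$ and $N$ is nonnegative on $\mathbb C_+$, then $\psi$ is a compressed resolvent on $\mathbb C_+$, and by symmetry on $\mathbb C\setminus\mathbb R$. So $N$ is nonnegative on $\mathbb C\setminus\mathbb R$, as stated in Section 1.

### 5.2. The linear fractional description

Derkach obtains a linear fractional description of the solutions [D, Theorem 2] from boundary triplets and Kreĭn's theory of resolvent matrices. With Corollary C, it suffices to apply Potapov's classical factorization argument (see [BB3, §3]) near $\lambda=0$.

Assume (A1), $\mathcal L=\mathbb C^d$ and $B_2=I$, and write $Ch=\binom{C_1h}{C_2h}$. Suppose that $\mathcal X=\mathcal X_0\dotplus\ker K$, and that the maps $\hat h\mapsto\widehat{B_1h}$ and $\hat h\mapsto Ch$, for $h\in\mathcal X_0$, extend to bounded operators $B:\mathcal H\to\mathcal H$ and $\widetilde C:\mathcal H\to\mathbb C^{2d}$. Unlike [D], we do not require $B_1\mathcal X_0\subseteq\mathcal X_0$. Put
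$$
j=\begin{bmatrix}0&I\\-I&0\end{bmatrix},\qquad
G(\lambda)=\widetilde C(I-\lambda B)^{-1},\qquad
\Theta(\lambda)=[\theta_{kl}(\lambda)]_{k,l=1}^2=I+\lambda G(\lambda)\widetilde C^*j .
$$
This is the matrix of [D, §4.4] without its constant right factor. In the introduction of [D], the second term is printed with the opposite sign.

Let $\Omega=\{\lambda\in\mathbb C_+:|\lambda|<\varepsilon\}$, with $\varepsilon$ so small that $I-\lambda B$ and $\Theta(\lambda)$ are invertible on $\Omega$. A normalized Nevanlinna pair is determined by its values on $\Omega$.

**Corollary D.** *The relation*
$$
\operatorname{ran}\begin{bmatrix}\psi(\lambda)\\ \varphi(\lambda)\end{bmatrix}
=\Theta(\lambda)\operatorname{ran}\begin{bmatrix}q(\lambda)\\ p(\lambda)\end{bmatrix},\qquad\lambda\in\Omega,\tag{7}
$$
*is a bijection between the solutions $\{\varphi,\psi\}$ and the normalized Nevanlinna pairs $\{p,q\}$ that satisfy $pC_1h=qC_2h$ on $\Omega$ for all $h\in\ker K$. If $\operatorname{ran}C_2=\mathbb C^d$, it reads*
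$$m=(\theta_{11}q+\theta_{12}p)(\theta_{21}q+\theta_{22}p)^{-1}.$$

*Proof.* Condition (A1) reads $K(B_1h,g)-K(h,B_1g)=\langle jCh,Cg\rangle$. Taking $g\in\mathcal X_0$, and $h$ in $\mathcal X_0$ or in $\ker K$, gives
$$
B-B^*=\widetilde C^*j\widetilde C,\qquad \widehat{B_1h}=\widetilde C^*jCh\quad(h\in\ker K).\tag{8}
$$
Since $j^*=-j$ and $j^2=-I$, the first identity yields
$$
\begin{aligned}
\Theta(\lambda)j\Theta(\omega)^*-j
&=G(\lambda)\big(-\lambda(I-\bar\omega B^*)+\bar\omega(I-\lambda B)+\lambda\bar\omega(B-B^*)\big)G(\omega)^*\\
&=-(\lambda-\bar\omega)G(\lambda)G(\omega)^*.
\end{aligned}
$$
For a $d\times 2d$ matrix function $y$ on $\Omega$, put $N_y(\lambda,\omega)=y(\lambda)jy(\omega)^*/(\lambda-\bar\omega)$. For $y=[\varphi,-\psi]$ this is the kernel $N$. The last identity gives
$$
N_{y\Theta}(\lambda,\omega)=N_y(\lambda,\omega)-y(\lambda)G(\lambda)G(\omega)^*y(\omega)^*.\tag{9}
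$$

Call $y$ *admissible* if it has rank $d$ everywhere and $N_y$ is nonnegative. Call two functions *equivalent* if they differ by an invertible left factor.

If $y=[a,-b]$ is admissible, then $a-\lambda b$ is invertible. Indeed, $a^*u=\bar\lambda b^*u$ gives $\langle N_y(\lambda,\lambda)u,u\rangle=-\|b^*u\|^2$, so $y^*u=0$ and $u=0$. By Corollary C with $\mathcal X=\{0\}$, every admissible class therefore contains $[\varphi,-\psi]$ for exactly one normalized Nevanlinna pair.

Let $y=[\varphi,-\psi]$ come from such a pair. The maps satisfying (C2) on $\Omega$ are those of the form $Fh=T\hat h$, with $T:\mathcal H\to\mathcal H(N_y)$ a contraction. By density, (C1) for $h\in\mathcal X_0$ is equivalent to
$$(Tx)(\lambda)=y(\lambda)G(\lambda)x\quad(x\in\mathcal H),$$
that is, to $T^*N_y(\cdot,\lambda)u=G(\lambda)^*y(\lambda)^*u$ for all $\lambda$ and $u$. By (9), such a contraction exists exactly when $N_{y\Theta}$ is nonnegative. By (8), condition (C1) for $h\in\ker K$ then reads $-\lambda yG\widetilde C^*jCh=yCh$, that is, $y\Theta Ch=0$.

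By Corollary C, the pair $\{\varphi,\psi\}$ is thus a solution exactly when $y\Theta$ is admissible and annihilates $C\ker K$. Moreover, by (9), $z\Theta^{-1}$ is admissible whenever $z$ is. So the rule "$[\varphi,-\psi]\Theta$ is equivalent to $[p,-q]$" is a bijection between the two sets in the statement.

Two matrices of size $d\times2d$ and rank $d$ are equivalent exactly when they have the same null space. The null space of $[\varphi,-\psi]$ is $\operatorname{ran}\binom{\psi}{\varphi}$, and likewise for $[p,-q]$. So the rule is (7). The last assertion follows from Theorem B. ∎
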